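# Prescribing the modal logic of forcing over a model of set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume that ZFC is consistent. We show that every finite poset with a least and a greatest element describes *all* the buttons of some model of ZFC under arbitrary set forcing. We then determine exactly which of the logics given by classes of such posets occur as the modal logic of forcing over a model. In particular, S4.3 and the logics of bounded width occur, continuum many normal logics occur, and the modal logic of forcing over a model need not be normal.

## 1. Introduction

Read □φ as "φ holds in every set-generic extension". For W ⊨ ZFC, let Force(W) be the set of modal formulas all of whose substitution instances by sentences of set theory hold in W.

### Previous work

Hamkins and Löwe [HL1] proved that S4.2 ⊆ Force(W) ⊆ S5. The lower bound is attained by L, and the upper bound by models of the maximality principle [H1]. They asked three questions ([HL1, Question 19] and those following it; see also [HL2]).

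1. Can Force(W) take other values?
2. Must Force(W) be normal, that is, closed under necessitation?
3. Can a model have an unpushed button but only boundedly many independent buttons?

Hamkins, Leibman and Löwe [HLL] obtained S4.3 by restricting the class of forcing notions. Here all set forcing is allowed, and it is the model that varies. Piribauer [P] showed that every model has a ground whose logic is S4.2. Hałapacz [Ha] studied logics suggested by the third question, including those of bounded width, from a purely modal point of view.

A 2021 talk by Schütz [S] is titled *Multiverses with more than two modal logics of forcing*. I have not seen its results, so I claim no priority for the mere existence of a third logic or of a model with a single button. I know of no earlier general realization theorem such as Theorem A or B, and no earlier answer to the second question.

### Results

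A *bounded poset* is a finite poset F with a least element 0 and a greatest element 1. Preorder F×ω by the first coordinate. Let Λ(F) be the set of modal formulas true at the points (0,j) under every valuation. For a nonempty class 𝒞 of bounded posets, let Λ(𝒞) = ⋂_{F∈𝒞} Λ(F). We assume throughout that ZFC is consistent.

**Theorem A.** For every bounded poset F there are sentences ℓ_v (v∈F) and a model W of ZFC satisfying the following.

- **(L1)** ℓ_0 holds, and necessarily exactly one ℓ_v holds.
- **(L2)** □(ℓ_v → ◇ℓ_u) if v ≤ u, and □(ℓ_v → ¬◇ℓ_u) otherwise.
- **(L3)** For every sentence φ and every v, either □(ℓ_v → □φ) or □(ℓ_v → ¬□φ).

Moreover, Force(W) = Λ(F).

A logic is *Halldén complete* if, whenever it contains φ∨ψ and these two formulas share no variable, it contains φ or ψ.

**Theorem B.** Let 𝒞 be a nonempty class of bounded posets. Then Λ(𝒞) = Force(W) for some W ⊨ ZFC if and only if Λ(𝒞) is Halldén complete.

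A sentence φ is *persistent* over W if W ⊨ □(φ→□φ). Modulo necessary equivalence, the persistent sentences form a Heyting algebra (compare [EL]).

**Corollary C.**

1. S4.3 is Force(W) for some W. So are, for each n ≥ 1, the logic of finite directed preorders of width at most n, and that of finite directed preorders of depth at most n.
2. For each n, some model has n independent buttons but not n+1.
3. For some W, Force(W) is not normal.
4. Continuum many normal logics have the form Force(W).
5. A nontrivial finite Heyting algebra is the algebra of persistent sentences of some model if and only if its bottom is meet-irreducible and its top is join-irreducible.

The models are obtained by compactness and need not be well-founded. We do not decide which logics outside the family Λ(𝒞) occur.

### Method

Conditions (L1) and (L2) say that v ↦ ℓ_v is a *labeling*, the central tool of [HLL]. A labeling gives only an upper bound on Force(W), because there may be buttons that it does not describe. Our task is to obtain (L3).

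Fix finitely many sentences. For each label, we build a model in which a maximal set of these sentences is necessary, subject to keeping that label. We then merge the constructions into one model W, in such a way that every extension of W has a *ground* which is a maximal model with the same label.

Maximizing and then applying compactness is an idea from [H1]. Souslin trees of L are used as buttons in [FFS], and class products whose tails are grounds come from [R]. The new ingredient is a class forcing whose generic can be cut at a level and attached to a different initial segment (Lemmas 4(c) and 10).

**Conventions.** "Extension" means set-generic extension. Fix a countable M ⊨ ZFC + V=L. We write as though M were transitive, which is justified in the usual way by passing to finite fragments of ZFC. All models in Sections 2–5 have M as their L. The combinatorial objects below, and the cardinal arithmetic used to define them, are computed in M. The *finite part* of λ+k, for λ zero or a limit and k<ω, is k.

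## 2. Coding by Souslin trees

Call two sets of ordinals equivalent if both are empty or they have a common nonempty final segment. The *germ* of a set is the <_L-least set equivalent to it. A set is contained in an ordinal γ if and only if its germ is.

A *token* is a triple e = (α,g,Z), where α ≥ ω, g is the germ of a subset of α, and

α ∈ Z ⊆ [ |α|, |α|⁺ ).

We call α the *site* of e, and say that e *watches* the members of Z. A token and the sites it watches lie on the same side of any cardinal. Each site carries an infinite set of tokens.

For a class A of tokens, A↾γ consists of its members with site below γ. A site is *doubled* in A if A has two different tokens at that site.

Enumerate the tokens as ⟨e_ξ : ξ∈Ord⟩ by site, breaking ties by <_L. For e = e_ξ, put μ_e = ℵ_{ω·ξ+2}. Let T_e be the <_L-least normal μ_e⁺-Souslin tree that is <μ_e-closed. Such trees exist in L by Jensen's diamond construction. For a model V, put

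E(V) = {e : T_e has a cofinal branch in V}.

This class is uniformly definable in V, and it can only grow when V grows.

Let ℚ_A be the product of the T_e for e∈A, with arbitrary set supports. By GCH, the product over all tokens preceding e has size less than μ_e. Let μ(γ) be the least μ_e for a token e with site ≥ γ. A model N is *small for γ* if it is an extension of M by a poset of size less than μ(γ).

We use the standard facts about products that factor into a small part and a highly closed part ([J, Chapter 15], [R]). Such class forcings preserve ZFC and satisfy the forcing theorem. If |P| < μ and Q is <μ-closed, then any M-generic filters for P and Q are mutually generic, and Q adds no sequences of length <μ over the P-extension.

**Lemma 1.** Let N be small for γ. Let A be a class of tokens with sites ≥ γ such that (M,A) ⊨ ZFC, and let B be ℚ_A-generic over (M,A). Then N[B] has the same ω₁ as N, and

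E(N[B]) = E(N) ∪ A.

Moreover, T_e is Souslin in N[B] for every e∉A with site ≥ γ.

*Proof.* Over N, no sequences of length <μ(γ) are added. This preserves ω₁ and adds no branches to the trees with site below γ.

Let e∉A have site ≥ γ. The factors after e add no subsets of T_e to M. The remaining factors, together with the poset giving N, have size less than μ_e. Such a small forcing preserves Souslinity, since a single condition would force μ_e⁺ many nodes into any antichain of size μ_e⁺. ∎

A set A∈M of tokens is *generic in V* if V contains an M-generic filter on ℚ_A. This property passes to subsets of A that lie in M.

**Lemma 2.** Suppose that A is generic in V.

(a) If A′ is generic in V and all its sites exceed those of A, then A∪A′ is generic in V.

(b) If e∈E(V), then A∪{e} is generic in V.

*Proof.* Part (a) is the mutual genericity of small and closed forcing. For (b), assume e∉A. By Lemma 1, T_e is Souslin in the ℚ_A-extension of M. Every cofinal branch is therefore generic over that extension. ∎

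**Lemma 3.**

(a) A forcing whose square is ccc does not change E.

(b) Let N be an extension of M, and let γ be an ordinal. Then N has an extension N′ with the same ω₁ and the same E, such that for every outer model V of N′:

- if ω₁^V = ω₁^N, then E(V)↾γ = E(N)↾γ;
- otherwise, E(V) contains every token with site below γ.

We call the passage from N to N′ *sealing below γ*.

*Proof.* By normality, if T_e has no cofinal branch then its height has uncountable cofinality.

(a) Suppose that p forces ḃ to be a cofinal branch of a tree T_e that has none in the ground model. Recursively, for i<ω₁, choose p_i ≤ p deciding ḃ up to a level above all ξ_j with j<i. Then choose p_i⁰, p_i¹ ≤ p_i deciding ḃ differently at some level ξ_i. The pairs (p_i⁰,p_i¹) form an uncountable antichain in the square.

(b) First force with Add(ω,1) ∗ Coll(ω₁,θ), where θ exceeds the sizes of all trees with site below γ. This forcing is proper. It also has the ω₁-approximation property [H2]: a subset of N belongs to N if all its intersections with countable sets of N do. Hence it adds no cofinal branch to a tree whose height has uncountable cofinality, and E is unchanged.

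Each branchless T_e with site below γ now has size ω₁ and height of cofinality ω₁. Restrict each to a cofinal set of ω₁ levels, and take the disjoint union. This forest has no uncountable chain. By [BMR], for any such forest the poset of finite partial maps into ω that are injective on chains is ccc. Its square is the corresponding poset for two copies of the forest, so is also ccc. Force with this poset to obtain N′. By (a), E is unchanged.

A branch through one of the specialized trees would collapse ω₁. If ω₁ is collapsed, then all trees with site below γ are countable, and so have cofinal branches. ∎

## 3. The class forcing

### Threads

A *thread* is a nonempty set x∈M of tokens with distinct sites, such that each (α,g,Z)∈x other than the first satisfies

g = the germ of the set of sites of x below α.

A thread watches whatever its tokens watch, including its own sites. It is *broken* in A if it watches a site doubled in A. It is *intact* in V if it is contained in E(V) and is not broken in E(V).

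An *origin* is a token with g = ∅. A thread is *rooted* if its first token is an origin. Define

O(V) = {site of e : e is an origin that begins intact threads reaching arbitrarily large sites}.

This class is definable in V without parameters and depends only on E(V). The labels will be read from O(V).

### Conditions

A *condition* p∈M consists of:

- an infinite cardinal γ_p, its *height*, and a set A_p of tokens with sites below γ_p;
- an index set R_p and threads x_r^p ⊆ A_p for r∈R_p, no two of which share a site;
- an index set I_p and sets K_p(i) ⊆ R_p for i∈I_p, whose union is R_p.

The *patterns* of p are ∅ and the sets K_p(i). They specify which sets of threads can be broken by doubling a single later site.

Say that q *continues* p if:

- **(C1)** γ_p ≤ γ_q, R_p ⊆ R_q and I_p ⊆ I_q.
- **(C2)** K_q(i)∩R_p = K_p(i) for i∈I_p, and the intersection of any pattern of q with R_p is a pattern of p.
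- **(C3)** x_r^q↾γ_p = x_r^p for r∈R_p.
- **(C4)** For each α ≥ γ_p, the set {r∈R_p : x_r^q watches α} is a pattern of p.

Write q ≤ p if q continues p and, in addition:

- **(E1)** A_q↾γ_p = A_p, and no x_r^q with r∈R_p watches a site ≥ γ_p that is doubled in A_q.
- **(E2)** If r∈R_q∖R_p, then x_r^q has all its sites ≥ γ_p and is broken in A_q. Also, r belongs to a pattern of q disjoint from R_p.
- **(E3)** Suppose (α,g,Z)∈A_q, where α ≥ γ_p is not doubled in A_q and ∅ ≠ g ⊆ γ_p. Then this token lies on x_r^q for some r∈R_p.

Renaming indices gives an automorphism of this class forcing that fixes all tokens.

**Lemma 4.**

(a) Both relations are transitive. Every set-length ≤-descending sequence in M has a lower bound.

(b) Given p and a sufficiently large cardinal β, there is q ≤ p of height β⁺, with the same R, I and K, obtained by adding one token to each thread at a site in [β,β⁺). For each i∈I_p, there is a site α_i∈[β,β⁺) which carries no token of A_q and is watched by exactly the threads indexed by K_p(i).

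(c) Suppose q₁ and q₂ have the same height and the same R, I and K. Suppose also that, for each r, the site sets of x_r^{q₁} and x_r^{q₂} have the same germ. Then the cones below q₁ and q₂ are isomorphic, by a map preserving all tokens at or above that height.

We call the operation in (b) a *round at β*.

*Proof.* (a) Since heights are cardinals, later tokens do not watch earlier sites. So only the transitivity of (E3) needs comment. Let s ≤ q ≤ p, and consider a token as in (E3) for s and p, with site ≥ γ_q. It lies on x_r^s for some r∈R_q. Its germ shows that all earlier sites of that thread are below γ_p. By (E2), r∈R_p.

For a descending sequence, take the supremum of the heights and coordinatewise unions of the remaining data.

(b) Choose distinct sites a_r (r∈R_p) and α_i (i∈I_p) in [β,β⁺). Choose i(r) with r∈K_p(i(r)). Add to x_r^p the token with site a_r, the required germ, and watch set

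{a_s : r∈K_p(i(s))} ∪ {α_i : r∈K_p(i)}.

(c) Replace the part of A and of each thread below the common height by the corresponding part of q₂. The hypothesis on germs ensures that threads remain threads. Apart from agreement of initial segments, the clauses defining ≤ involve only R, I, K and the tokens at or above that height. ∎

### Seeds and worlds

A *seed* is a pair (N,p), where N is small for γ_p and A_p is generic in N.

Let G be M-generic for the cone below p. By Lemma 4(a), this adds no sets and (M,G) ⊨ ZFC. Put A_G = ⋃_{q∈G} A_q and X_r = ⋃_{q∈G} x_r^q. If B is generic over (M,G) for ℚ_{A_G∖A_p}, we call N[B] a *world over (N,p)*, given by G.

By Lemma 1, this world has the same ω₁ as N. Its class E agrees with E(N) below γ_p and with A_G from γ_p on. By Lemma 4(b) and genericity, each X_r is unbounded. For the same reason, each nonempty pattern of p equals {r∈R_p : X_r watches α} for arbitrarily large α.

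Equivalently, (G,B) is generic for

ℝ_p = {(q,b) : q ≤ p, b∈ℚ_{A_q∖A_p}}.

Below (q,∅) this forcing factors as

ℚ_{A_q∖A_p} × ℝ_q.  (∗)

The first factor has size less than μ(γ_q), and the second is <μ(γ_q)-closed. So the standard facts quoted in Section 2 apply to ℝ_p as well.

**Lemma 5.** Let V be an extension of a world over (N,p) given by G, and let σ be a sentence true in V. There is a seed (N′,q), with q∈G and N′ an extension of N, such that V is a world over (N′,q), given by the part of G below q, and every world over (N′,q) satisfies σ.

*Proof.* Write V = N[B][k]. The poset for k belongs to N[B↾γ] for some γ. For q₀∈G of sufficiently large height, N₀ = N[B↾γ_{q₀}][k] is therefore small for γ_{q₀}, and V is a world over (N₀,q₀).

Some (q,b) in the ℝ_{q₀}-generic filter forces σ over N₀. Let N′ = N[B↾γ_q][k]. By (∗), every world over (N′,q) arises from an ℝ_{q₀}-generic filter over N₀ containing (q,b). ∎

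**Lemma 6.** Let V be an extension of a world over (N,p) given by G. Suppose S ⊆ R_p, the thread x_r^p is rooted for r∈S, and x_r^p is broken in A_p for r∈R_p∖S. Then O(V) consists exactly of the first sites of those X_r, r∈S, that watch no site doubled in E(V).

*Proof.* The initial segments of such an X_r witness that its first site is in O(V).

Conversely, suppose an origin o begins intact threads reaching arbitrarily large sites. Take any q∈G so high that o lies below γ_q and E(V) agrees with A_G from γ_q on. This is possible by Lemma 5. Let y be an intact thread starting with o and reaching a site ≥ γ_q, and let e be its first token at such a site. By (E3), e∈X_r for some r∈R_q.

Let β be the least site of y such that y and X_r have the same tokens from β up to and including e. Suppose the token at β is not the first token of X_r. Its germ is then nonempty, so it is not the first token of y either. The earlier sites of the two threads thus have a common nonempty final segment. No site of y is doubled in E(V), so the tokens on that segment also agree. This contradicts the choice of β.

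Hence x_r^q ⊆ y, and x_r^q is intact. By (E2) and the hypothesis, r∈S. The first token of x_r^q is then an origin, so it is o. This determines r independently of q. As q was arbitrarily high, X_r watches no doubled site. ∎

## 4. Maximal models for the labels

Fix a bounded poset F, put F⁻ = F∖{1}, and fix an injection c: F⁻→ω. Define the labels as follows.

- ℓ_1 says that O is empty.
- For v∈F⁻, ℓ_v says that O has a largest element, whose finite part is c(v).

This section and the next prove the following.

**Main Proposition.** For every finite set Σ of sentences, some model of ZFC satisfies (L1), (L2), and (L3) for all φ∈Σ.

Define the *type* of a model by tp(V) = {φ∈Σ : V ⊨ □φ}. Types can only grow in extensions. For σ ⊆ Σ, let Max_σ be the sentence

> O is a set, and every extension with the same ω₁ and the same O has type σ.

This is first-order, by definability of the forcing relation.

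### The top label

Take a world over (M,p), where p is the empty condition of height ω, and pass to an extension of maximal type τ(1). By Lemma 5, there is a seed (N_⊤,p_⊤) such that every extension of every world over it has type τ(1).

All threads of p_⊤ are broken, by (E2). If F has one element, Lemma 6 now finishes the proof. Assume from now on that it has more.

Put κ = ω₁^{N_⊤}. A *base* is an extension of N_⊤ in which ω₁ = κ.

### The other labels

For v∈F⁻, let Y_v be the finite tree of strictly increasing sequences in F⁻ that start with v, ordered by end-extension ⊑. Write last(t) for the last entry of t. Suppose τ assigns a subset of Σ to each u∈F⁻ with u ≥ v.

A *(v,τ)-kit* in a base N consists of a condition p, distinct indices r_t∈R_p, and seeds (N_t,p_t), for t∈Y_v, such that N is an extension of each N_t and (K1)–(K5) below hold. We write

S = {r_t : t∈Y_v},  S_t = {r_s : t ⊑ s},  R_t = R_{p_t},

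and let o_t be the first site of the thread indexed by r_t. A pattern P is a *t-pattern* if

P∩S = S∖S_t and P∩R_t = ∅.

- **(K1)** A_p is generic in N. The threads indexed by S are rooted and are intact in every base extending N. The other threads are broken in A_p. The finite part of o_t is c(last(t)), and o_t = max{o_s : t ⊑ s}.
- **(K2)** Every world over (N_t,p_t) has ω₁ = κ and O = {o_s : t ⊑ s}, and satisfies Max_{τ(last(t))}.
- **(K3)** p continues p_t, and R_t∩S = S_t.
- **(K4)** Every pattern of p that meets S either contains S or is a t-pattern for some t. There is a pattern containing S, and there is a t-pattern for every t.
- **(K5)** If D is ∅ or one of the R_t, then every r∈R_p∖(S∪D) belongs to a pattern disjoint from S∪D.

The kit is *above β* if all sites of A_p are at least β. A kit in N is also a kit in every base extending N.

**Lemma 7.** Suppose a base N has (u,τ)-kits above β for all u∈F⁻ with u>v, and their sites lie in pairwise disjoint intervals. Then, for some choice of τ(v), some base extending N has a (v,τ)-kit above β.

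*Proof.* Write p^u, R^u, I^u, K^u and S^u for the data of the given kits, renamed so that their index sets are disjoint. Identify Y_v∖{⟨v⟩} with the disjoint union of the Y_u. Choose a pattern J^u of p^u containing S^u.

*Merging the kits.* Take a cardinal δ ≥ β, above the heights of the p^u, for which N is small. Let e be the origin with site δ+c(v) that watches only its own site. Add a generic branch b of T_e.

Define a condition p⁰ of height δ⁺. Its tokens and threads are those of the p^u, together with e and the thread {e}. The new thread has a new index r* = r_{⟨v⟩}. Put

Q^u = {r*} ∪ ⋃_{u′≠u} J^{u′}.

For i∈I^u, let K(i) = K^u(i) if this set misses S^u, and K(i) = K^u(i)∪Q^u otherwise. Add new indices for the patterns Q^u and for the pattern {r*}∪⋃_u J^u.

Then p⁰ continues each p^u. A pattern containing S^u has become a pattern containing S = {r*}∪⋃_u S^u. A nonempty t-pattern of p^u that meets S^u has become a t-pattern of p⁰. For t the root of Y_u, the set Q^u is a t-pattern. Patterns missing S^u are unchanged. Hence (K3)–(K5) hold for p⁰, apart from their clauses about t = ⟨v⟩.

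*Maximizing.* By Lemma 2, (N[b],p⁰) is a seed. Let U₀ be a world over it. The threads indexed by S are intact in N[b], by (K1) and Lemma 1. So (E1) and Lemma 6 give O(U₀) = {o_t : t∈Y_v}.

Among the extensions of U₀ with the same ω₁ and the same O, choose U of maximal type. Put τ(v) = tp(U). Then U ⊨ Max_{τ(v)}. By Lemma 5, U is a world over a seed (N′,p), with p ≤ p⁰, all of whose worlds satisfy this sentence. Assign this seed to ⟨v⟩.

By Lemma 6, the threads x_r^p for r∈S are intact in U, and hence in N′. Thus every world over (N′,p) has O = {o_t : t∈Y_v}, by (E1) and Lemma 6 again. It also has ω₁ = κ. This proves (K2).

*Sealing.* Sealing N′ below γ_p gives a base in which (K1) holds. For t ≠ ⟨v⟩ and for D = ∅, the clauses (K3)–(K5) pass from p⁰ to p, by transitivity of continuation, (C2), and the last clause of (E2). For t = ⟨v⟩ they are trivial, since R_t = R_p and ∅ is a t-pattern. ∎

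Different nodes of Y_0 can have the same last entry, and they must receive the same type. The next lemma arranges this.

**Lemma 8.** For some τ, some base has a (0,τ)-kit above γ_{p_⊤}.

*Proof.* We choose the values τ(v) from the top of F⁻ downwards, while enlarging a base N₀. We maintain the following for each v already treated:

(†) For every base N extending N₀ and every β, some base extending N has a (v,τ)-kit above β.

This property survives enlargement of N₀. Suppose it holds for all u∈F⁻ with u>v. Applying it successively, with increasing β, and then applying Lemma 7, we get (†) for v, except that τ(v) may depend on N and β.

Suppose that no single value works over any base extending N₀. Go through the finitely many σ ⊆ Σ. For each, enlarge the current base and increase β so that no further base has a kit above β with τ(v) = σ. At the end every value is excluded, contradicting the previous paragraph. So some value works after enlarging N₀. ∎

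## 5. Proof of the Main Proposition

### The model W

Take the kit p and base N from Lemma 8, with index sets disjoint from those of p_⊤. Let p⁺ be the disjoint union of p and p_⊤, with height γ_p. Write R, I and K for its index sets and patterns.

Treat ⊤ as one more value of t, with

S_⊤ = ∅,  R_⊤ = R_{p_⊤},  last(⊤) = 1.

Then (K3)–(K5) hold for p⁺ and all t∈Y_0∪{⊤}. Moreover, every pattern meeting S is disjoint from R_⊤. In particular, the patterns containing S are exactly the ⊤-patterns.

Take a large cardinal β for which N is small. Apply to p⁺ a round at β and then a round at β⁺. Let α_i (i∈I) be the distinguished sites of the second round. For each i with K(i)∩S = ∅, choose a set Δ_i of two tokens at α_i. Let C consist of the tokens of both rounds and of all the Δ_i.

Force with ℚ_C over N, and then seal below β⁺⁺. This gives a base N* with E(N*) = E(N)∪C.

Let q be the condition with token set A_{p⁺}∪C, with the threads obtained after the two rounds, and with the data R, I and K. Choose its height γ_q ≥ β⁺⁺ so that N* is small for it. Then q continues p⁺, and (N*,q) is a seed.

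Let **W = N\*[B]** be a world over (N*,q), given by G.

For α ≥ β, put P_α = {r∈R : X_r watches α}. This is a pattern of p⁺. For an extension V of W, put

S(V) = {r∈S : X_r watches no site doubled in E(V)}.

By Lemma 6,

O(V) = {o_t : r_t∈S(V)}.

We have S(W) = S. This follows from (K1) for sites below β, from the choice of the Δ_i for sites in [β,γ_q), and from (E1) for the remaining sites.

### The extensions of W

**Lemma 9.** For every extension V of W there are t∈Y_0∪{⊤} and a finite set Φ of sites ≥ β⁺, all doubled in E(V), such that:

- S(V) = S_t;
- the sets P_α for α∈Φ cover S∖S_t and are disjoint from R_t;
- if t ≠ ⊤, then ω₁^V = κ.

*Proof.* If κ is collapsed, then by sealing every site below β⁺⁺ is doubled. Take t = ⊤ and Φ = {α_i}, where K(i) ⊇ S.

Suppose κ is preserved. Consider the sites α that are doubled in E(V) and watched by some X_r with r∈S. By sealing, none is below β⁺⁺. For each of them, P_α is a t(α)-pattern for some t(α), and S(V) is the intersection of the sets S_{t(α)}.

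If there is no such α, take t = ⟨0⟩ and Φ = ∅. Otherwise, note that the finitely many sets S_t are pairwise nested or disjoint. So a nonempty intersection equals a single S_{t(α)}, and we take t = t(α) and Φ = {α}. If the intersection is empty, take t = ⊤, and let Φ be a finite set of sites witnessing this. ∎

**Lemma 10.** With V and t as in Lemma 9, V is an extension of a world over (N_t,p_t).

*Proof.* Choose q₁∈G with height above Φ. We define a condition q₂ with the same height, index sets and patterns as q₁.

For r∈R∖R_t, its thread is the part of x_r^{q₁} at sites ≥ β⁺. Its other threads are those of q₁. Its token set is the union of:

1. A_{p_t} and all the threads just specified;
2. those Δ_i for which K(i) is disjoint from S∪R_t;
3. A_{q₁}∖A_q;
4. two tokens of E(V) at each site in Φ.

Since Φ is finite, q₂∈M. We claim that **q₂ ≤ p_t**.

The condition q₁ continues p_t. So does q₂, since the patterns and the threads indexed by R_t are unchanged.

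*(E1).* Below γ_{p_t}, the token set is exactly A_{p_t}. Distinct threads share no sites. Hence any higher doubled site is an α_i from item 2, a site ≥ γ_q doubled in A_{q₁}, or a member of Φ. None of these is watched by a thread indexed by R_t.

*(E2).* All threads not indexed by R_t lie at sites ≥ β⁺. There are three cases.

- If r∈R_{q₁}∖R, use (E2) for q₁ ≤ q.
- If r∈R∖(S∪R_t), then (K5) gives i with r∈K(i) and K(i)∩(S∪R_t) = ∅. The second-round token of this thread watches α_i, which is doubled by item 2. The pattern K_{q₁}(i) contains r and misses R_t.
- If r∈S∖S_t, then its thread watches a member of Φ, through a token at a site ≥ β⁺. Also, r belongs to a t-pattern K(i), and K_{q₁}(i) misses R_t.

*(E3).* Consider a token of A_{q₂} at an undoubled site ≥ γ_{p_t}, whose germ is a nonempty subset of γ_{p_t}. It lies on X_r for some r∈R. For tokens from item 3, this follows from (E3) for q₁ ≤ q. If r∉R_t, the token comes after the first-round token of X_r, whose site is at least β. Its germ is then not contained in γ_{p_t}. Therefore r∈R_t.

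This proves the claim.

The set A_{q₁} is generic in W. The set A_{q₂}∖A_{p_t} is contained in A_{q₁} together with finitely many members of E(V). By Lemma 2(b), V contains an M-generic filter b on ℚ_{A_{q₂}∖A_{p_t}}.

Let B⁺ be the part of B at sites ≥ γ_{q₁}. By Lemma 4(c), the ℝ_{q₁}-generic given by G and B⁺ transfers to an ℝ_{q₂}-generic with the same branches B⁺. By closure, this generic and b are mutually generic. By (∗),

U = N_t[b][B⁺]

is a world over (N_t,p_t).

Finally, M[B⁺] ⊆ U ⊆ V, and both U and V are extensions of M[B⁺]. By the intermediate model theorem [J, Lemma 15.43], V is an extension of U. ∎

### Verification of (L1)–(L3)

By Lemma 9 and (K1), an extension V with S(V) = S_t satisfies exactly one label, namely ℓ_{last(t)}. Since S(W) = S, we have (L1).

For (L3), let U be the ground of V given by Lemma 10. If t = ⊤, then tp(V) = τ(1). Otherwise U and V have the same ω₁ and the same O, and U ⊨ Max_{τ(last(t))}, by (K2). In both cases

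tp(V) = τ(last(t)).

So the label determines the truth of □φ for each φ∈Σ.

For (L2), the set S(V) can only shrink in extensions, so the label can only increase. Conversely, suppose S(V) = S_t and u > last(t). Put s = t⌢u if u ≠ 1, and s = ⊤ if u = 1.

By Lemma 5, V is a world over some (N′,q′) with q′∈G. Choose α ≥ γ_{q′} such that P_α is an s-pattern. The site α is not doubled in A_G, so we can choose two tokens e,e′∉A_G at α. Force over V with T_e×T_{e′}. By Lemma 1, the resulting model V′ has E(V′) = E(V)∪{e,e′}. Therefore S(V′) = S_t∩S_s = S_s, and V′ ⊨ ℓ_u.

This proves the Main Proposition. ∎

## 6. The modal logics

We may take all models to be countable, so that □ quantifies over actual extensions.

**Lemma 11.** Suppose W satisfies (L1) and (L2). Let ψ₁,…,ψ_m be sentences. Suppose (L3) holds for each sentence ¬(ℓ_v∧δ), where δ specifies the truth values of all the ψ_i. Then W ⊨ φ(ψ₁,…,ψ_m) for every φ∈Λ(F) in m variables.

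*Proof.* Let D_v be the nonempty set of those δ that hold in some extension with label v. If δ∈D_v, then (L3) shows that ℓ_v∧δ is forceable over every extension with label v. By (L2), it is forceable over every extension with label at most v.

Choose surjections f_v: ω→D_v, and give the point (v,j) the truth assignment f_v(j). Relate this point to the extensions satisfying ℓ_v∧f_v(j). This relation is a bisimulation, and it relates W to some point (0,j). ∎

For the reverse inclusion we use the labeling argument of [HLL]. Let d(V) be the finite part of the ordinal ξ with 2^{ℵ₀} = ℵ_ξ in V. Adding (2^{ℵ₀})^{+k} Cohen reals increases d by k. By Lemma 3(a), it does not change E or the label. Thus the residue of d modulo any fixed number can be set at will, independently of the label.

Suppose φ∉Λ(F) has m variables, and put h = 2^m. Truth at a point of F×ω depends only on its cluster, its assignment, and the set of assignments occurring in each cluster. So some valuation f: F×h→2^m refutes φ at (0,0). Put a = d(W) mod h, and let ψ_i say:

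(‡) the i-th bit of f(v, (d−a) mod h) is 1, where v is the current label.

If W satisfies (L1) and (L2), the map sending an extension V with label v to (v, (d(V)−a) mod h) is a bisimulation. Hence W ⊨ ¬φ(ψ₁,…,ψ_m).

**Proof of Theorem A.** The labels do not depend on Σ. By the Main Proposition and compactness, some W satisfies (L1), (L2) and all of (L3). Lemma 11 gives Λ(F) ⊆ Force(W), and the sentences (‡) give the reverse inclusion. ∎

**Proof of Theorem B.** Force(W) is always Halldén complete, since failing substitutions for formulas with disjoint variables can be combined.

Conversely, suppose Λ = Λ(𝒞) is Halldén complete. List the formulas outside Λ as φ₀, φ₁, …, renamed to have disjoint variables. For each k, the formula φ₀∨…∨φ_k is outside Λ. So there is F_k∈𝒞 with φ_j∉Λ(F_k) for all j ≤ k.

Choose refuting valuations f_{kj} on F_k×h_j as above, where h_j depends only on φ_j. Choose the injection c_k: F_k⁻→ω so that c_k(v) codes, in a fixed recursive way, the list of tables ⟨f_{kj}(v,·) : j ≤ k⟩.

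Enumerate all set-theoretic substitution instances of members of Λ. By the Main Proposition for F_k and c_k, and by Lemma 11, there is a model W_k satisfying (L1) and (L2) for F_k, together with the first k of these instances.

For j ≤ k, the sentences (‡) refute φ_j in W_k. They can be written so as to read the table f_{kj}(v,·) from the finite part of max O whenever O is nonempty. They then depend on k only through the residue a and the table f_{kj}(1,·). For fixed j, there are finitely many possibilities for these data. So there is a single sentence ρ_j, a finite disjunction of negated instances of φ_j, that holds in W_k for all k ≥ j.

By compactness, some W ⊨ ZFC satisfies all instances of Λ and all the ρ_j. Then Force(W) = Λ. ∎

## 7. Proof of Corollary C

Write ↑v = {u : u ≥ v}. Call H an *image* of F if there is a surjection f: F→H with f[↑v] = ↑f(v) for all v. In that case Λ(F) ⊆ Λ(H). Consequently, Λ(𝒞) is Halldén complete whenever any two members of 𝒞 are images of a common member.

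Let χ(H) be the Jankov–Fine formula of H, namely (L1) and (L2) for H with propositional variables in place of the labels. A valuation satisfying χ(H) at a root of F×ω gives a map onto H that is constant on clusters. Therefore

¬χ(H) ∈ Λ(F) if and only if H is not an image of F.

**(1)** Let 𝒞 be the class of bounded posets of width at most n, or the class of those of depth at most n. Each class is closed under taking ↑v. So Λ(𝒞) is the logic of the corresponding finite directed preorders, where depth counts clusters.

For width, stack one poset on top of the other. For depth, identify their least elements and identify their greatest elements; the one-point poset is an image of every poset and can be ignored. In each case the result belongs to 𝒞 and has both posets as images. Now apply Theorem B. Width one gives S4.3, which is the logic of finite linear preorders [HLL, Theorem 1].

**(2)** Apply Theorem A to the power set of n. The sentences ⋁_{v∋i} ℓ_v, for i<n, are independent buttons. An independent family of n+1 buttons b_i would realize 2^{n+1} truth assignments to the sentences □b_i. By (L3), at most 2^n are realized.

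**(3)** Let F = {0,x,y,a,b,c,1}, where the only strict comparisons not involving 0 or 1 are

x < a,b,c and y < a,b.

Let H = ↑x. Suppose f witnesses that H is an image of F. The only three-element antichain in F is {a,b,c}, so f maps it bijectively onto the three middle elements of H. Since f(y) lies below two of these, it is the least element of H. But no element of ↑y maps to f(c), a contradiction.

Thus ¬χ(H)∈Λ(F). On the other hand, χ(H) is satisfiable at (x,0), so □¬χ(H)∉Λ(F). Apply Theorem A.

**(4)** For n ≥ 3, let H_n consist of 0, 1 and elements d_i, a_i for i<n, where the only further comparisons are d_i < a_j for i ≠ j. For a nonempty set X of integers ≥ 3, define 𝒞_X as follows. Take finitely many copies (at least one) of posets H_n with n∈X, allowing repetitions. Identify their greatest elements, and add a new least element.

Any two members of 𝒞_X are images of a third: combine their copies, and send the unwanted ones to the top. So Theorem B applies.

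Each principal upset of a member is an image of a member. The only case needing comment is ↑d_i in H_n. It is an image of a member with n−1 copies, by collapsing each copy without its top to a point. It follows that Λ(𝒞_X) is normal.

Let H_n⁺ be H_n with a new least element. It remains to show that H_n⁺ is an image of a member of 𝒞_X only if n∈X. The converse is trivial, so Λ(𝒞_X) will then determine X.

The maps under consideration preserve least and greatest elements. They cannot increase the depth of a point v, meaning the size of a longest chain in ↑v. So a map onto H_n⁺ restricts to a map of some H_m, m∈X, onto H_n. In particular, m ≥ n.

By depth, each d_i of H_n is the image of some d_j of H_m. Hence each a_i of H_n is the image of some a_j. If m>n, some d_j of H_m lies below preimages of all n elements a_i. It must then map to the least element of H_n, which has greater depth. Thus m = n.

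**(5)** In the model of Theorem A, (L2) and (L3) show that the persistent sentences are, up to necessary equivalence, exactly the disjunctions of labels over upward closed subsets of F. By Birkhoff's representation theorem, this gives every finite Heyting algebra with the stated properties.

Conversely, if a disjunction of two persistent sentences holds in W, then one of them is necessary. If two persistent sentences are both forceable, then their conjunction is forceable by product forcing. These are the two irreducibility conditions. ∎
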